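\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tK}{\widetilde K}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}

\begin{document}

\title{Almost commuting matrices and the cohomology of closed subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For which compact metrizable spaces $X$ is $C(X)$ matricially semiprojective? For finite-dimensional $X$, Enders and Shulman gave the criterion that $\dim X\le 2$ and $H^2(X;\Q)=0$. We give a short proof of this criterion for $\dim X\neq 3$, without using Lin's theorem or its extensions. For $\dim X=3$ we show that the criterion is false: the product of a Pontryagin surface and an interval is a counterexample. The correct condition is that $H^2(Y;\Q)$ and $H^3(Y;\Z)$ vanish for all closed $Y\subseteq X$. In its $K$-theoretic form, the corrected theorem needs no assumption on the dimension.
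\end{abstract}

\maketitle

\section{Introduction}

Halmos \cite{Hal} asked whether two almost commuting Hermitian contractions are close to two commuting ones, uniformly in the size of the matrices. Since Voiculescu's work \cite{Voi83}, such questions have been treated as lifting problems. One calls $C(X)$ \emph{matricially semiprojective} if every $*$-homomorphism
\[
C(X)\to \prod M_{k_n}(\C)\Big/\bigoplus M_{k_n}(\C)
\]
lifts to a $*$-homomorphism into $\prod M_{k_n}(\C)$. Here are the classical cases.

\begin{center}
\begin{tabular}{|c|c|l|}
\hline
$X$ & Lifts always exist? & Source\\
\hline
$\mathbb T^2$ & No & Voiculescu \cite{Voi83}\\
$S^2$ & No & Voiculescu \cite{Voi81,Voi83}, Loring \cite{Lor}\\
$[0,1]^3$ & No & Voiculescu \cite{Voi81}, Davidson \cite{Dav85}\\
$[0,1]^2$ & Yes & Lin \cite{Lin97}, Friis--R{\o}rdam \cite{FR}\\
$\R P^2$ & Yes & Eilers--Loring--Pedersen \cite{ELP}\\
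\hline
\end{tabular}
\end{center}

\medskip
The main theorem of Enders and Shulman \cite[Th.~4.1]{ES} asserts that, for compact metrizable $X$ of finite covering dimension,
\begin{equation}\tag{ES}\label{ES}
C(X)\text{ is matricially semiprojective}\iff \dim X\le 2\text{ and }H^2(X;\Q)=0 .
\end{equation}
Our aim was a simpler proof of \eqref{ES}. \emph{It cannot be proved in full, because the conclusion $\dim X\le2$ is false in general.} We prove the following replacement.

\medskip
\noindent{\bf Main theorem.} {\it For a compact metrizable space $X$ the following are equivalent:
\begin{enumerate}
\item[(1)] $C(X)$ is matricially semiprojective;
\item[(2)] for every closed $Y\subseteq X$, the group $\tK^0(Y)$ of classes of rank zero is torsion and $K^1(Y)$ is torsion-free.
\end{enumerate}
If $\dim X<\infty$, these conditions imply $\dim X\le 3$ and are equivalent to
\begin{enumerate}
\item[(3)] $H^2(Y;\Q)=0$ and $H^3(Y;\Z)=0$ for every closed $Y\subseteq X$.
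\end{enumerate}}

\medskip
\noindent{\bf Corollaries \ref{cor:true} and \ref{cor:false}.} {\it The equivalence \eqref{ES} holds whenever $\dim X\ne3$, and for all finite CW-complexes. It fails for $X=\Pi\times[0,1]$, where $\Pi$ is a Pontryagin surface.}

\medskip
The error in \cite{ES} lies in its Theorem 3.5, a version of Hopf's extension theorem with rational coefficients. If $M$ is the M\"obius band, then $H^1(M;\Q)\to H^1(\partial M;\Q)$ is onto, but a homeomorphism $\partial M\to S^1$ does not extend over $M$. From Theorem 3.5 it is deduced that a space of finite dimension greater than $2$ has a closed subset $Y$ with $H^2(Y;\Q)\neq0$ \cite[Th.~3.7]{ES}. The space $\Pi\times[0,1]$ has no such subset.

The valid part of \eqref{ES} becomes simpler in both directions. In \cite{ES}, sufficiency rests on the stability theorem of \cite{ELP} for noncommutative CW-complexes, which contains Lin's theorem. Section \ref{sec:two} proves it from the spectral theorem for matrices and the Chern character. Necessity in \cite{ES} uses AF-embeddings with controlled $K$-theory, completely positive liftings and a separate passage to closed subsets. Section \ref{sec:nec} replaces these by one compression argument in $K$-homology.

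For the three-dimensional spaces that \eqref{ES} misses, we also need Dadarlat's stable uniqueness theorem \cite{Dad95}. It solves a lifting problem $\varphi$ approximately, but only after point evaluations have been added. The difficulty is to find those evaluations inside $\varphi$, whose multiplicities in different regions of $X$ may have different orders of magnitude. We treat the regions one at a time, in decreasing order of multiplicity. This is where closed subsets enter.

Several ideas are borrowed. Pushing the spectrum off $2$-cells whose Bott index vanishes comes from \cite{FR,ELP,GL}. Splitting off point evaluations and then applying stable uniqueness is standard for maps into simple algebras; see \cite{Lin07}. Producing almost representations from $K$-homology classes by quasidiagonality is a method of Dadarlat; see \cite{Dad21}. Results for groups that allow added representations appear in \cite{Dad21,Wil}. Testing on closed subsets is taken from \cite{ES}. As far as we know, the induction over multiplicities, the corrected criterion and the failure of \eqref{ES} are new.

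Section 2 fixes notation and states the results from $K$-theory that we quote. Section 3 contains the topology, Section 4 the proof of the main theorem, and Section 5 the two corollaries.

\section{Preliminaries}

Spaces are compact and metrizable, and homomorphisms are $*$-homomorphisms. The letter $F$ always denotes a finite set of continuous functions.

\subsection{Matricial semiprojectivity and ultraproducts}

Let $\omega$ be a free ultrafilter on $\mathbb N$. For a sequence $k=(k_n)$ of nonnegative integers put
\[
Q_k=\prod M_{k_n}(\C)\big/\{(a_n):\lim\nolimits_\omega\|a_n\|=0\}.
\]
Except in Section \ref{sec:nec}, assertions about coordinates are meant for $\omega$-almost all $n$. Thus $k=o(m)$ means that, for each $\eps>0$, we have $|k_n|\le\eps m_n$ for almost all $n$. In particular $k=o(0)$ means $k=0$.

Unitaries and finite orthogonal families of projections lift from $Q_k$. A projection $p\in Q_k$ is determined up to unitary equivalence by its rank sequence, and $pQ_kp\cong Q_{\rank p}$. We have $K_1(Q_k)=0$, and the rank identifies $K_0(Q_k)$ with the torsion-free group of integer sequences that are $O(k)$, taken modulo $\omega$.

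An \emph{almost representation} of $C(X)$ of dimension $\dim\varphi=k$ is a unital homomorphism $\varphi\colon C(X)\to Q_k$. We write $(\varphi_n(f))$ for a representative of $\varphi(f)$. We call $\varphi$ \emph{liftable} if the $\varphi_n$ can be chosen to be homomorphisms. Each $\varphi_n$ is then a direct sum of evaluations, and we speak of the \emph{points} of $\varphi_n$, counted with multiplicity. Any map $f\mapsto\sum f(x_l)p_l$, with finitely many orthogonal projections $p_l$, lifts.

\begin{lemma}\label{lem:ultra}
If, for every $\omega$, each almost representation of $C(X)$ is a pointwise limit of liftable ones, then $C(X)$ is matricially semiprojective.
\end{lemma}

\begin{proof}
Let $(\varphi_n)$ represent a homomorphism into $\prod M_{k_n}/\bigoplus M_{k_n}$. After cutting by a lift of the image of $1$, we may assume it is unital. Take a dense sequence $(f_j)$ in $C(X)$, and let $d_n$ be the infimum of $\sum_j2^{-j}\min(1,\|\varphi_n(f_j)-\rho(f_j)\|)$ over all homomorphisms $\rho\colon C(X)\to M_{k_n}$. By hypothesis $\lim_\omega d_n=0$ for every $\omega$. So $d_n\to0$, and near-minimizers form a lift.
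\end{proof}

\begin{lemma}\label{lem:proj}
Let $\varphi\colon C(X)\to Q_k$ be an almost representation, and let $C\subseteq V\subseteq X$ with $C$ closed and $V$ open. There are a projection $p\in Q_k$ and continuous $g,h\colon X\to[0,1]$ with
\[
g|_C=1,\qquad h|_{X\setminus V}=0,\qquad p\varphi(g)=\varphi(g),\qquad \varphi(h)p=p .
\]
\end{lemma}

\begin{proof}
Let $u\colon X\to[0,1]$ be continuous, equal to $1$ on $C$ and to $0$ off $V$. Lift $\varphi(u)$ to positive contractions $a_n$. Take $p_n=1_{[1/2,1]}(a_n)$, $g=\max(2u-1,0)$ and $h=\min(2u,1)$.
\end{proof}

For a sequence $m$ of nonnegative integers, let $J_m\subseteq Q_k$ be the closure of the set of elements with representatives of rank $o(m)$. This is an ideal, and its definition is compatible with corners and matrix algebras. A projection lies in $J_m$ exactly when its rank is $o(m)$. A bounded sequence of positive matrices $a_n$ with $\Tr a_n=o(m)$ defines an element of $J_m$, since at most $\Tr(a_n)/\eps$ eigenvalues of $a_n$ exceed $\eps$.

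\begin{lemma}\label{lem:quot}
If $B=Q_k/J_m$, then $K_1(B)=0$ and $K_0(B)$ is torsion-free.
\end{lemma}

\begin{proof}
The ideal $J_m$ is the closure of the directed union of the corners $pQ_kp$ with $\rank p=o(m)$. Hence $K_1(J_m)=0$, and $K_0(J_m)$ is the subgroup of $K_0(Q_k)$ formed by the sequences that are $o(m)$. The six-term sequence gives $K_1(B)=0$ and $K_0(B)=K_0(Q_k)/K_0(J_m)$. Finally, if a nonzero multiple of a sequence is $o(m)$, so is the sequence.
\end{proof}

\subsection{$K$-theory and $K$-homology}

Cohomology is \v Cech cohomology, $K^*(Y)=K_*(C(Y))$, and $\tK^0(Y)$ is the kernel of the rank map $K^0(Y)\to H^0(Y;\Z)$. These functors turn decreasing intersections into direct limits. Recall that $H^i(Y;\Q)=H^i(Y;\Z)\otimes\Q$ and that $H^1(Y;\Z)$ is torsion-free.

Let $N$ have the homotopy type of a finite complex. Put $K_0(N)=KK(C(N),\C)$, and let $\tK_0(N)$ be its quotient by the subgroup generated by point evaluations. We use the following known results.

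\begin{enumerate}
\item[(K1)] The Chern character gives $\tK^0(Y)\otimes\Q\cong\bigoplus_{i\ge1}H^{2i}(Y;\Q)$. If $\dim Y\le4$, then $K^1(Y)\cong H^1(Y;\Z)\oplus H^3(Y;\Z)$. (Indeed $U\simeq S^1\times SU$, and $\pi_3=\Z$ is the only nonzero homotopy group of $SU$ in degrees at most $4$.)

\item[(K2)] The universal coefficient theorem \cite{RS}, after dividing out the point evaluations, is a natural exact sequence
\[
0\to\Ext(K^1(N),\Z)\to\tK_0(N)\to\Hom(\tK^0(N),\Z)\to0 .
\]

\item[(K3)] The K\"unneth theorem \cite{RS}: if $B$ is $\sigma$-unital, $K_1(B)=0$ and $K_0(B)$ is torsion-free, then the natural map $K_0(N)\otimes K_0(B)\to KK(C(N),B)$ is an isomorphism.

\item[(K4)] The Weyl--von Neumann--Voiculescu theorem \cite[Section II.5]{Dav96}: every unital representation of $C(N)$ on a separable Hilbert space agrees modulo compact operators with a diagonal one, that is, a direct sum of evaluations.

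\item[(K5)] Stable uniqueness \cite[Th.~A]{Dad95}: let $B$ be a unital $C^*$-algebra, and let $\psi_0,\psi_1\colon C(N)\to B$ be unital homomorphisms with the same $KK$-class. Given $F$ and $\eps>0$, there are $x_1,\dots,x_r\in N$ and a unitary $u\in M_{r+1}(B)$ such that, with $\sigma(f)=\operatorname{diag}(f(x_1),\dots,f(x_r))$,
\[
\|\psi_0(f)\oplus\sigma(f)-u(\psi_1(f)\oplus\sigma(f))u^*\|<\eps\qquad(f\in F).
\]
\end{enumerate}
The last result is used only in Section \ref{sec:gen}.

\section{Auxiliary topological results}

Call a space $Y$ \emph{unobstructed} if $\tK^0(Y)$ is torsion and $K^1(Y)$ is torsion-free. Condition (2) says that all closed subsets of $X$ are unobstructed.

\subsection{Neighborhoods of unobstructed sets}

Embed $X$ in the Hilbert cube. A closed set $Y\subseteq X$ is the intersection of closed neighborhoods $N_1\supseteq N_2\supseteq\cdots$ in the cube, each of which is the product of a finite polyhedron in finitely many coordinates with the remaining factors.

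\begin{lemma}\label{lem:null}
$Y$ is unobstructed if and only if for every $i$ there is $j\ge i$ such that the map $\tK_0(N_j)\to\tK_0(N_i)$ is zero.
\end{lemma}

\begin{proof}
Call an inverse sequence with this property null. By (K2), the sequence $\tK_0(N_j)$ is null if and only if both $\Hom(\tK^0(N_j),\Z)$ and $\Ext(K^1(N_j),\Z)$ are null. For a homomorphism $u$ of finitely generated abelian groups, $\Hom(u,\Z)=0$ means that $u$ has torsion image, and $\Ext(u,\Z)=0$ means that $u$ kills torsion. So the first sequence is null exactly when $\varinjlim\tK^0(N_j)=\tK^0(Y)$ is torsion, and the second exactly when $\varinjlim K^1(N_j)=K^1(Y)$ is torsion-free.
\end{proof}

\subsection{Spaces of finite dimension}

\begin{proposition}\label{prop:fd}
Let $\dim X<\infty$. Then conditions \textup{(2)} and \textup{(3)} are equivalent, and they imply $\dim X\le3$.
\end{proposition}

\begin{proof}
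Assume (2). By (K1), $H^2(Y;\Q)=0$ for all closed $Y$. A classical argument gives $H^3(Y;\Q)=0$ as well. Suppose $0\ne\alpha\in H^3(Y;\Q)$. By continuity and Zorn's lemma there is a minimal closed $Z\subseteq Y$ with $\alpha|_Z\neq0$. It is not a point, so it is a union of two proper closed subsets $Z_1,Z_2$. By Mayer--Vietoris, $\alpha|_Z$ comes from $H^2(Z_1\cap Z_2;\Q)=0$, which is absurd. Thus $H^3(Y;\Z)$ is torsion. If $\dim Y\le4$, it embeds in $K^1(Y)$ and therefore vanishes.

So either of (2) and (3) gives $H^3(Y;\Z)=0$ for all closed $Y$ with $\dim Y\le4$. If $\dim X\ge4$, the inductive definition of dimension provides a closed $Z\subseteq X$ with $\dim Z=4$. By Hopf's extension theorem with integer coefficients, every map from a closed subset of $Z$ to $S^3$ extends over $Z$. This forces $\dim Z\le3$ \cite[Chapters VI and VIII]{HW}, a contradiction. Hence $\dim X\le3$. Now (2) implies (3) by the first paragraph, and (3) implies (2) by (K1).
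\end{proof}

\subsection{A three-dimensional example}

The cohomological dimension $\dim_GX$ is the largest $n$ such that $H^n(X,Y;G)\ne0$ for some closed $Y\subseteq X$. It is at most $\dim X$. When $G$ is a field, it is additive under products \cite[Prop.~3.3]{Dr}.

The Pontryagin surface $\Pi$ is the inverse limit obtained from $S^2$ by repeatedly replacing every triangle of a fine triangulation with a M\"obius band having the same boundary. It satisfies
\[
\dim\Pi=\dim_{\Z/2}\Pi=2,\qquad \dim_\Q\Pi=1;
\]
see \cite{Pon} and \cite[Example 1.9]{Dr}.

\begin{proposition}\label{prop:ex}
The space $X=\Pi\times[0,1]$ has dimension $3$ and satisfies \textup{(3)}.
\end{proposition}

\begin{proof}
We have $3=\dim_{\Z/2}X\le\dim X\le3$ and $\dim_\Q X=2$. So $H^3(X,Y;\Q)=0$ and $H^4(X,Y;\Z)=0$ for every closed $Y$. Therefore $H^2(Y;\Q)$ is a quotient of $H^2(X;\Q)=H^2(\Pi;\Q)=0$, and $H^3(Y;\Z)$ is a quotient of $H^3(X;\Z)=H^3(\Pi;\Z)=0$.
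\end{proof}

\section{Matricial semiprojectivity of $C(X)$}

The main theorem follows from Proposition \ref{prop:fd} and Theorems \ref{thm:suff} and \ref{thm:nec} below. We begin with an independent, elementary proof of the ``if'' half of \eqref{ES}.

\subsection{Sufficiency in dimension at most two}\label{sec:two}

\begin{lemma}\label{lem:cell}
Let $d\in\{1,2\}$, let $\Sigma$ be a finite simplicial complex of dimension at most $d$ with $(d-1)$-skeleton $\Sigma'$, and let $\psi\colon C(\Sigma)\to Q_k$ be an almost representation. If $d=2$, assume that $\psi_*$ vanishes on $\tK^0(\Sigma)$. Then there is an almost representation $\psi'\colon C(\Sigma')\to Q_k$ such that $\|\psi'(f|_{\Sigma'})-\psi(f)\|\le2\delta$ whenever $f$ varies by at most $\delta$ on each simplex.
\end{lemma}

\begin{proof}
Identify a $d$-simplex $D$ with the unit ball of $\R$ or $\C$, with coordinate $t$. Let $I\subseteq C(\Sigma)$ be the ideal of functions vanishing outside the open ball, and put $A=\overline{\psi(I)Q_k\psi(I)}$. Each $\psi(f)$ is a multiplier of $A$, and this multiplier depends only on $f|_D$. So it equals $f(z)$, where $z\in M(A)$ is the normal element corresponding to $t$.

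We claim that \emph{there is a normal $w\in z+A$ with spectrum in $\partial D$.}

Let $d=1$. Extend $e^{i\pi t}$ by $-1$ to a function $u$ on $\Sigma$, and lift $\psi(u)$ to unitaries $e^{i\pi T_n}$ with $-1\le T_n\le1$. Let $T,S\in Q_k$ be given by $T_n$ and $\operatorname{sgn}T_n$, where $\operatorname{sgn}0=1$. Every $f\in I$ is a continuous function of $u$, so $\psi(f)=f(T)$. Hence $T$ and $S$ are multipliers of $A$, and $T$ acts as $z$. Since $S-T=S(1-|T|)\in A$, we can take for $w$ the multiplier given by $S$.

Let $d=2$. On $D$ put $\zeta=t/\max(|t|,\frac12)$, $r=(1-|\zeta|^2)^{1/2}$ and
\[
v=\begin{pmatrix}\zeta&-r\\ r&\bar\zeta\end{pmatrix},\qquad
e=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad \beta=vev^* .
\]
Then $v$ is unitary, and $\beta=e$ where $|t|\ge\frac12$. Extend $\beta$ by $e$ to $\Sigma$. By hypothesis, $\psi(\beta)$ and $e$ have the same rank. Apply Lemma \ref{lem:proj} to $\{|t|\le\frac12\}\subseteq\{|t|<1\}$. It gives a projection $p\in A$ such that $\psi(\beta)-e$ lies in the corner of $M_2(Q_k)$ cut out by $P=p\oplus p$. As $P$ commutes with $e$, it commutes with $\psi(\beta)$, and $P\psi(\beta)$ and $Pe$ have the same rank. They are therefore unitarily equivalent in that corner. So $U\psi(\beta)U^*=e$ for some unitary $U\in1+M_2(A)$. The unitary $Uv(z)\in M_2(M(A))$ commutes with $e$, so its upper left entry $w$ is unitary. Modulo $A$ we have $w\equiv\zeta(z)\equiv z$. This proves the claim.

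Now do this for every $d$-simplex $D$, and set
\[
\psi'(f)=\psi(f)+\sum_D\bigl(f(w_D)-f(z_D)\bigr).
\]
The term indexed by $D$ lies in $A_D$, these algebras are mutually orthogonal, and $\psi(f)$ acts on $A_D$ as $f(z_D)$. Multiplying out shows that $\psi'$ is a unital homomorphism. For $f\in I_D$ we have $f(w_D)=0$ and $f(z_D)=\psi(f)$, so $\psi'(f)=0$. Thus $\psi'$ factors through $C(\Sigma')$. If $f$ varies by at most $\delta$ on each simplex, each of the orthogonal terms has norm at most $2\delta$.
\end{proof}

\begin{theorem}\label{thm:two}
If $\dim X\le2$ and $H^2(X;\Q)=0$, then $C(X)$ is matricially semiprojective.
\end{theorem}

\begin{proof}
Let an almost representation $\varphi\colon C(X)\to Q_k$, a set $F$ and $\eps>0$ be given. Since $\tK^0(X)$ is torsion by (K1), $\varphi_*$ vanishes on it.

Cover $X$ by finitely many nonempty open sets $V_l$, on which each $f\in F$ varies by at most $\eps$, so that no point lies in more than three of them. Pick $x_l\in V_l$. A partition of unity gives a map $\gamma$ from $X$ to the nerve $\Sigma$ of the cover. Let $\hat f\in C(\Sigma)$ be affine on simplices, with value $f(x_l)$ at the vertex $l$. For $f\in F$ we have $\|f-\hat f\circ\gamma\|\le\eps$, and $\hat f$ varies by at most $2\eps$ on each simplex.

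Apply Lemma \ref{lem:cell} to $\varphi\circ\gamma^*$ with $d=2$, and to the result with $d=1$. We obtain orthogonal projections $p_l$ with sum $1$, one for each vertex, such that $\|\varphi(f)-\sum f(x_l)p_l\|\le9\eps$ for $f\in F$. Now use Lemma \ref{lem:ultra}.
\end{proof}

\subsection{Sufficiency in general}\label{sec:gen}

We shall use two simple devices. First, suppose that $\rho\colon C(X)\to Q_k$ is induced by possibly nonunital homomorphisms $\rho_n$, and that
\begin{equation}\label{eq:summand}
\varphi(f)\rho(1)=\rho(f)\qquad(f\in C(X)).
\end{equation}
Taking adjoints shows that $\rho(1)$ commutes with $\varphi$. So $\rho$ is a liftable direct summand of $\varphi$.

Second, there is the \emph{diagonal argument}. Suppose each of a sequence of increasingly strong conditions can be met by some choice of data at almost every coordinate $n$. Then a single choice meets each of them at almost every coordinate: at $n$, meet the $j$-th condition for the largest possible $j\le n$. Below, the conditions are indexed by $\eps=1/j$ and increasing finite sets $F$ with dense union.

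\begin{lemma}\label{lem:split}
Let $\varphi\colon C(X)\to Q_k$ be an almost representation, and let $\tau=\lim_\omega\tau_n$ for states $\tau_n$ on $M_{k_n}$. Then $\varphi$ has a liftable direct summand $\rho$ with $\tau(\rho(1))=1$.
\end{lemma}

\begin{proof}
Fix $F$ and $\eps$, and let $\mu$ be the probability measure defined by $\tau\circ\varphi$. Partition $X$ into finitely many small Borel sets and use inner regularity. This gives nonempty closed sets $C_l$ with $\sum\mu(C_l)>1-\eps$, and disjoint open sets $V_l\supseteq C_l$ on which each $f\in F$ varies by at most $\eps$. Pick $x_l\in C_l$, and take $p_l,g_l,h_l$ from Lemma \ref{lem:proj}. The $p_l$ are orthogonal because the $h_l$ are. So $\rho(f)=\sum f(x_l)p_l$ lifts. Moreover $\tau(\rho(1))\ge\sum\tau(\varphi(g_l))>1-\eps$, and
\[
\|\varphi(f)\rho(1)-\rho(f)\|=\Bigl\|\varphi\Bigl(\sum_l(f-f(x_l))h_l\Bigr)\rho(1)\Bigr\|\le\eps\qquad(f\in F).
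\]
The diagonal argument yields $\rho$ satisfying \eqref{eq:summand} and $\tau(\rho(1))=1$.
\end{proof}

\begin{lemma}\label{lem:stable}
Let $Y$ be unobstructed, let $B=Q_k/J_m\ne0$, and let $\psi\colon C(Y)\to B$ be a unital homomorphism. Given $F$ and $\eps>0$, there are $y_1,\dots,y_r\in Y$, finitely many $z_l\in Y$, and orthogonal projections $e_l\in M_{r+1}(B)$ with sum $1$, such that
\[
\Bigl\|\operatorname{diag}(\psi(f),f(y_1),\dots,f(y_r))-\sum_lf(z_l)e_l\Bigr\|<\eps\qquad(f\in F).
\]
\end{lemma}

\begin{proof}
Extend the functions in $F$ to the Hilbert cube. Choose $N=N_i$ so small that every point of $N$ can be moved into $Y$ while changing these functions by less than $\eps/3$. Let $\psi_N\colon C(N)\to B$ be restriction followed by $\psi$. It factors through $C(N_j)$ for all $j\ge i$. By Lemma \ref{lem:quot}, (K3) and Lemma \ref{lem:null}, its $KK$-class is therefore of the form $\sum_c[\ev_{x_c}]\otimes b_c$, with one point $x_c$ in each component $c$ of $N$. Pairing with the characteristic function $1_c$ gives $b_c=[\psi_N(1_c)]$. Thus $\psi_N$ has the same class as $f\mapsto\sum_cf(x_c)\psi_N(1_c)$. Apply (K5) to these two maps with tolerance $\eps/3$, and move all evaluation points into $Y$.
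\end{proof}

\begin{lemma}\label{lem:reduce}
Let $\varphi$ be an almost representation of $C(X)$, and let $Y\subseteq X$ be closed and unobstructed. Suppose that $\dim\varphi=o(m)$ and $\varphi(C_0(X\setminus Y))\subseteq J_{m'}$. Then there is a decomposition
\[
\varphi\oplus\sigma=\varphi'\oplus\rho
\]
in which $\sigma$ and $\rho$ are liftable, the points of $\sigma$ lie in $Y$, $\dim\sigma=o(m)$ and $\dim\varphi'=o(m')$.
\end{lemma}

\begin{proof}
Let $k=\dim\varphi$. If $J_{m'}=Q_k$, take $\sigma=\rho=0$. Otherwise fix $F$ and $\eps$, and apply Lemma \ref{lem:stable} to the map $C(Y)\to Q_k/J_{m'}$ induced by $\varphi$. Let $\sigma_n$ consist of $k_n$ copies of each of $\ev_{y_1},\dots,\ev_{y_r}$, so that $\dim\sigma=rk=o(m)$. Lift the $e_l$ to orthogonal projections $e_{l,n}\in M_{(r+1)k_n}$ with sum $1$, for instance by taking spectral projections of a self-adjoint lift of $\sum_l l\,e_l$. Put $\eta_n(f)=\sum_lf(z_l)e_{l,n}$. For $f\in F$ there are matrices $a_{f,n}$ of rank $o(m')$ with
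\[
\|(\varphi_n\oplus\sigma_n)(f)-\eta_n(f)-a_{f,n}\|<\eps .
\]
Let $q_n$ be the projection onto the span of the ranges of the matrices $e_{l,n}a_{f,n}^*$, for all $l$ and all $f\in F$. It has rank $o(m')$, it commutes with $\eta_n$, and $a_{f,n}(1-q_n)=0$. So $\rho_n=(1-q_n)\eta_n$ is a homomorphism, and for almost all $n$
\begin{gather*}
\dim\sigma_n\le\eps m_n,\qquad \rank(1-\rho_n(1))\le\eps m'_n,\\
\|(\varphi_n\oplus\sigma_n)(f)\rho_n(1)-\rho_n(f)\|<\eps\qquad(f\in F).
\end{gather*}
Apply the diagonal argument to the pairs $(\sigma_n,\rho_n)$. We obtain $\sigma$ of dimension $o(m)$ and, by \eqref{eq:summand}, a liftable summand $\rho$ of $\varphi\oplus\sigma$ whose complement has dimension $o(m')$.
\end{proof}

\begin{theorem}\label{thm:suff}
If all closed subsets of $X$ are unobstructed, then $C(X)$ is matricially semiprojective.
\end{theorem}

\begin{proof}
Let an almost representation $\varphi\ne0$, a set $F$ and $\eps>0$ be given. Cover $X$ by closed sets $C_1,\dots,C_s$ having open neighborhoods $V_i$ on which each $f\in F$ varies by at most $\eps$. Take $p_i,g_i,h_i$ from Lemma \ref{lem:proj}, and let $m_i=(m_{i,n})_n$ be the rank of $p_i$. Since $\omega$ is an ultrafilter, we may renumber so that $m_1\ge\dots\ge m_s$. Put $m_{s+1}=0$, $Y_0=\emptyset$ and $Y_i=C_1\cup\dots\cup C_i$.

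\smallskip
\emph{Step 1: we set aside a supply of points.}
Apply Lemma \ref{lem:split} to the average of the states $\Tr(p_{i,n}\,\cdot\,)/m_{i,n}$, taken over those $i$ with $p_i\ne0$. It gives $\varphi=\varphi_1\oplus\rho$, where $\rho$ is liftable and $q=\varphi_1(1)$ satisfies $\Tr(p_{i,n}q_n)=o(m_i)$ for all $i$. Hence $0\le\varphi_1(g_i)\le qp_iq\in J_{m_i}$. A function vanishing on $Y_i$ is bounded in absolute value by a multiple of $g_{i+1}+\dots+g_s$, so
\begin{equation}\label{eq:filt}
\varphi_1(C_0(X\setminus Y_i))\subseteq J_{m_{i+1}}\qquad(0\le i\le s).
\end{equation}
For $i=0$ this says that $\dim\varphi_1=o(m_1)$. Also $p_i\rho(h_i)p_i=p_i(1-q)p_i$, which gives
\[
\Tr\rho_n(h_i)\ge\Tr\bigl(p_{i,n}\rho_n(h_i)p_{i,n}\bigr)=m_{i,n}-o(m_i).
\]
Therefore
\begin{equation}\label{eq:supply}
\rho_n\text{ has at least }m_{i,n}/2\text{ points in }V_i .
\end{equation}

\smallskip
\emph{Step 2: we make $\varphi_1$ liftable by adding few points.}
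Let $1\le j\le s$. Suppose that $\varphi_j$ has dimension $o(m_j)$ and satisfies \eqref{eq:filt}, in place of $\varphi_1$, for $i\ge j$. Lemma \ref{lem:reduce}, applied with $Y_j$, $m_j$ and $m_{j+1}$, gives
\[
\varphi_j\oplus\sigma^j=\varphi_{j+1}\oplus\rho^j .
\]
Here $\sigma^j$ and $\rho^j$ are liftable, $\sigma^j$ has $o(m_j)$ points, all in $Y_j$, and $\dim\varphi_{j+1}=o(m_{j+1})$. For $i>j$ the map $\sigma^j$ vanishes on $C_0(X\setminus Y_i)$, so the summand $\varphi_{j+1}$ inherits \eqref{eq:filt}, and the induction continues. It ends with $\varphi_{s+1}=0$, because $m_{s+1}=0$. With $\sigma=\sigma^1\oplus\dots\oplus\sigma^s$, we conclude that $\varphi_1\oplus\sigma\cong\rho^1\oplus\dots\oplus\rho^s$ is liftable.

\smallskip
\emph{Step 3: we take the added points from the supply.}
Let $S_{i,n}$ be the family of points of $\sigma_n$ lying in $Y_i\setminus Y_{i-1}\subseteq V_i$. Only $\sigma^i,\dots,\sigma^s$ contribute to $S_{i,n}\cup\dots\cup S_{s,n}$, so this family has $o(m_i)$ members. By \eqref{eq:supply} we can, for $i=s,s-1,\dots,1$ in turn, match the members of $S_{i,n}$ with distinct points of $\rho_n$ in $V_i$ that have not yet been used. Move each matched point of $\rho_n$ to its partner. This changes $\rho$ by at most $\eps$ on $F$, and turns it into $\sigma\oplus\rho'$, up to unitary equivalence, with $\rho'$ liftable.

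So $\varphi$ is within $\eps$ on $F$ of a unitary conjugate of the liftable map $(\varphi_1\oplus\sigma)\oplus\rho'$. Lemma \ref{lem:ultra} finishes the proof.
\end{proof}

\subsection{Necessity}\label{sec:nec}

\begin{theorem}\label{thm:nec}
If $C(X)$ is matricially semiprojective, then every closed $Y\subseteq X$ is unobstructed.
\end{theorem}

\begin{proof}
Suppose that $Y$ is not. By Lemma \ref{lem:null}, after dropping finitely many neighborhoods, the map $\tK_0(N_n)\to\tK_0(N)$ is nonzero for all $n$, where $N=N_1$.

The group $\tK_0(N_n)$ is generated by the classes $[\pi,\delta]$ of pairs of unital representations that agree modulo compact operators, with $\delta$ diagonal. To see this, represent a class by a Fredholm module. Adding point evaluations makes the index of its operator zero. A compact perturbation then makes the operator unitary, and we are left with a pair $(\pi_0,\pi_1)$ on one Hilbert space. By (K4), $[\pi_0,\pi_1]=[\pi_0,\delta]-[\pi_1,\delta]$ for some diagonal $\delta$.

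For each $n$ choose such a generator $[\pi_n,\delta_n]$, acting on a Hilbert space $H_n$, with nonzero image in $\tK_0(N)$. Regard $\pi_n$ and $\delta_n$ as representations of $C(N)$. Take nonzero finite rank projections $e_n$ commuting with $\delta_n$, so large that
\begin{equation}\label{eq:cut}
\|\pi_n(f)-e_n\pi_n(f)e_n-(1-e_n)\delta_n(f)\|\to0\qquad(f\in C(N)).
\end{equation}
The compressions $e_n\pi_n(\cdot)e_n$ then define a homomorphism from $C(N)$ to $\prod B(e_nH_n)/\bigoplus B(e_nH_n)$. It factors through $C(Y)$, because $\|\pi_n(f)\|\le\|f|_{N_n}\|\to\|f|_Y\|$.

Compose it with the restriction $C(X)\to C(Y)$, and lift the result to homomorphisms $\rho_n\colon C(X)\to B(e_nH_n)$. For large $n$ these are unital. Since $\|\rho_n(\operatorname{dist}(\cdot,Y))\|\to0$, their points eventually lie in $N$. Discarding finitely many $n$, we may thus regard $\rho_n$ as a representation of $C(N)$, and $\|\rho_n(f)-e_n\pi_n(f)e_n\|\to0$ for $f\in C(N)$.

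Put $\pi_n'=\rho_n\oplus(1-e_n)\delta_n$. The operators $\pi_n(f)-\pi'_n(f)$ are compact, and they tend to $0$ in norm by \eqref{eq:cut}. So the pair of sequences $(\pi_n),(\pi_n')$ defines an element of $KK(C(N),\bigoplus_n\mathcal K(H_n))$. By (K3) this group is the algebraic direct sum $\bigoplus_nK_0(N)$. Hence $[\pi_n,\pi_n']=0$ for large $n$, and then
\[
[\pi_n,\delta_n]=[\pi'_n,\delta_n]=[\rho_n]-[e_n\delta_n]\quad\text{in }K_0(N).
\]
The right-hand side is a combination of point evaluations, contrary to the choice of $(\pi_n,\delta_n)$.
\end{proof}

\section{Consequences}

\begin{corollary}\label{cor:true}
Let $\dim X<\infty$. Then \eqref{ES} holds if $\dim X\ne3$, and also if $X$ contains a $3$-cell. In particular it holds for all finite CW-complexes.
\end{corollary}

\begin{proof}
The ``if'' half is Theorem \ref{thm:two}. Conversely, let $C(X)$ be matricially semiprojective. By Theorem \ref{thm:nec} and Proposition \ref{prop:fd}, $\dim X\le3$ and $H^2(Y;\Q)=0$ for all closed $Y\subseteq X$. In particular $H^2(X;\Q)=0$, and $X$ contains no $2$-sphere, hence no $3$-cell.
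\end{proof}

This proof uses nothing from Section \ref{sec:gen}.

\begin{corollary}\label{cor:false}
The compact metrizable space $X=\Pi\times[0,1]$ has covering dimension $3$, and $C(X)$ is matricially semiprojective. Thus \eqref{ES} fails for $X$.
\end{corollary}

\begin{proof}
Combine Propositions \ref{prop:ex} and \ref{prop:fd} with Theorem \ref{thm:suff}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Dad95} M. Dadarlat, \emph{Approximately unitarily equivalent morphisms and inductive limit $C^*$-algebras}, $K$-Theory \textbf{9} (1995), 117--137.

\bibitem{Dad21} M. Dadarlat, \emph{Obstructions to matricial stability of discrete groups and almost flat $K$-theory}, Adv. Math. \textbf{384} (2021), 107722.

\bibitem{Dav85} K. R. Davidson, \emph{Almost commuting Hermitian matrices}, Math. Scand. \textbf{56} (1985), 222--240.

\bibitem{Dav96} K. R. Davidson, \emph{$C^*$-algebras by example}, Fields Inst. Monogr. 6, Amer. Math. Soc., 1996.

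\bibitem{Dr} A. N. Dranishnikov, \emph{Cohomological dimension theory of compact metric spaces}, Topology Atlas Invited Contributions \textbf{6} (2001); arXiv:math/0501523.

\bibitem{ELP} S. Eilers, T. A. Loring and G. K. Pedersen, \emph{Stability of anticommutation relations: an application of noncommutative CW complexes}, J. Reine Angew. Math. \textbf{499} (1998), 101--143.

\bibitem{ES} D. Enders and T. Shulman, \emph{Almost commuting matrices, cohomology, and dimension}, arXiv:1902.10451.

\bibitem{FR} P. Friis and M. R{\o}rdam, \emph{Almost commuting self-adjoint matrices -- a short proof of Huaxin Lin's theorem}, J. Reine Angew. Math. \textbf{479} (1996), 121--131.

\bibitem{GL} G. Gong and H. Lin, \emph{Almost multiplicative morphisms and almost commuting matrices}, J. Operator Theory \textbf{40} (1998), 217--275.

\bibitem{Hal} P. R. Halmos, \emph{Some unsolved problems of unknown depth about operators on Hilbert space}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{76} (1976), 67--76.

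\bibitem{HW} W. Hurewicz and H. Wallman, \emph{Dimension theory}, Princeton Univ. Press, 1948.

\bibitem{Lin97} H. Lin, \emph{Almost commuting selfadjoint matrices and applications}, Fields Inst. Commun. \textbf{13} (1997), 193--233.

\bibitem{Lin07} H. Lin, \emph{Classification of homomorphisms and dynamical systems}, Trans. Amer. Math. Soc. \textbf{359} (2007), 859--895.

\bibitem{Lor} T. A. Loring, \emph{$K$-theory and asymptotically commuting matrices}, Canad. J. Math. \textbf{40} (1988), 197--216.

\bibitem{Pon} L. Pontryagin, \emph{Sur une hypoth\`ese fondamentale de la th\'eorie de la dimension}, C. R. Acad. Sci. Paris \textbf{190} (1930), 1105--1107.

\bibitem{RS} J. Rosenberg and C. Schochet, \emph{The K\"unneth theorem and the universal coefficient theorem for Kasparov's generalized $K$-functor}, Duke Math. J. \textbf{55} (1987), 431--474.

\bibitem{Voi81} D. Voiculescu, \emph{Remarks on the singular extension in the $C^*$-algebra of the Heisenberg group}, J. Operator Theory \textbf{5} (1981), 147--170.

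\bibitem{Voi83} D. Voiculescu, \emph{Asymptotically commuting finite rank unitary operators without commuting approximants}, Acta Sci. Math. (Szeged) \textbf{45} (1983), 429--431.

\bibitem{Wil} R. Willett, \emph{Conditional representation stability, classification of $*$-homomorphisms, and relative eta invariants}, arXiv:2408.13350.

\end{thebibliography}

\end{document}
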